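\documentclass{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=(\roman*)}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
 \def\@oddfoot{}\let\@evenfoot\@oddfoot}
\makeatother

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}

\newcommand{\IKP}{\mathsf{IKP}}
\newcommand{\CZF}{\mathsf{CZF}}
\newcommand{\IZF}{\mathsf{IZF}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MP}{\mathsf{MP}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\IQC}{\mathbf{IQC}}
\newcommand{\QHP}{\mathbf{QHP}}
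\newcommand{\QL}{\mathbf{QL}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{frontmatter}
\title{The First-Order Logic of Intuitionistic Kripke-Platek Set Theory: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, using only levels of the constructible hierarchy, of the theorem of Iemhoff and Passmann that the first-order logic of $\IKP$ is $\IQC$. One further lemma yields their general theorem on intermediate logics, with a single $\Pi_2$-translation and for arbitrary frames.
\end{abstract}
\end{frontmatter}

\section{Introduction}

The axioms of an intuitionistic theory may prove all instances of a logical scheme that is not intuitionistically valid. H.~Friedman and \v{S}\v{c}edrov \cite{FS} showed that this happens in $\IZF$. Iemhoff and Passmann \cite{IP} showed that it does not happen in Lubarsky's intuitionistic Kripke-Platek set theory $\IKP$ \cite{Lub}: the first-order logic of $\IKP$ is intuitionistic first-order logic $\IQC$. More generally, they proved that
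\[
  \QL^{\Sigma_3}(T(J))=J \tag{$*$}
\]
whenever $T\subseteq\IKP^++\MP+\AC$ and $J$ is an intermediate first-order logic that lies in the least transitive model of $\ZFC+V=\LL$ and is $\ZFC$-provably complete for a class of well-founded Kripke frames.\footnote{This is the formulation of the July 2020 version of \cite{IP}. The survey \cite{IP23} states the result without well-foundedness, which we shall not need either. The notation is explained in Section~\ref{sec:prelim}.}

Their proof places a generic extension of that least model at each node of a Kripke frame. It uses the independent buttons of S.~Friedman, Fuchino and Sakai \cite{FFS}, and a series of formulas that recover a coded countermodel, the nodes already passed, and the node at which each set first appeared. Passmann \cite{Pas} later proved that the first-order logic of $\CZF$ is $\IQC$ as well. His argument combines Beth models with realisability by transfinite machines and a generalised Kleene-Post theorem; it does not treat intermediate logics.

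In this article we give a simpler proof of $(*)$, based on two observations. First, a $\Pi_2$-formula is forced at a node exactly if it is classically true at all nodes from there on. So it suffices that each node can define \emph{its own} atomic diagram. Second, any constructible set can be read off from the \emph{height} of a suitable level of $\LL$. We obtain the following:
\begin{enumerate}
\item for $\IQC$, and all other logics that are complete for trees, a proof in which the domains are levels of $\LL$ and no generic extension occurs (Theorem~\ref{thm:trees} and Corollary~\ref{cor:iqc});
\item for arbitrary frames, a proof of $(*)$ that needs in addition only one elementary lemma on Cohen subsets (Theorem~\ref{thm:main}).
\end{enumerate}
In each case one fixed $\Pi_2$-translation refutes all non-theorems, and the existence of a transitive set model of $\ZFC$ is not required.

The Kripke models we use are due to Iemhoff \cite{Iem}. Mimicking a countermodel along surjections, and coding data by their position in the well-ordering of $\LL$, are ideas of \cite{IP}. Our use of heights is akin to the dials of Hamkins and Linnebo \cite{HL} and to the universal $\Sigma_2$-definition of Hamkins and Woodin \cite{HW}. No result of these papers is used: we rely only on Kripke's completeness theorem and textbook facts about $\LL$ and set forcing.

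Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:models} contains three lemmas on Kripke models and one on heights. The theorems are proved in Section~\ref{sec:logic}. Section~\ref{sec:end} explains why the two cases differ.

\section{Logics and Set Theories}
\label{sec:prelim}

As in \cite{IP}, first-order logic is taken in a countable relational language without equality. Relation symbols are coded by natural numbers, and a formula is identified with its universal closure when we speak of validity.

A \emph{Kripke model} $\A$ on a frame $(K,\leq)$ assigns to each node $v$ a non-empty domain $D_v$ and a set $\Delta_v$ of atomic sentences $\seq{P,d_1,\dots,d_n}$ with $d_i\in D_v$, both increasing with $v$. The relation $\Vdash$ is defined as usual, with $v\Vdash P(\bar d)$ if and only if $\seq{P,\bar d}\in\Delta_v$. A frame \emph{validates} $J$ if every model on it forces $J$ at every node.

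\begin{definition}
An intermediate logic $J$ is \emph{Kripke-complete} if every sentence $\phi\notin J$ fails in a model on some frame that validates $J$. It is \emph{tree-complete} if these frames can be chosen to be trees, i.e., such that the predecessors of each node are well-ordered.
\end{definition}

The logic $\IQC$ is tree-complete. Indeed, it is Kripke-complete \cite[Chapter~2]{TvD}, and any model can be unravelled: take the finite strictly increasing sequences of nodes, ordered by extension, and give each sequence the domain and atomic sentences of its last entry. By induction on formulas, a sequence forces the same formulas as its last entry. Unravelling does not increase depth, so the logic $\QHP_k$ of the frames of depth at most $k$ is tree-complete too.

\begin{definition}
A \emph{translation} $\sigma$ assigns to each $n$-ary symbol $P$ a set-theoretic formula $P^\sigma(x_1,\dots,x_n)$ without further free variables, and commutes with connectives and quantifiers. The theory $T(J)$ is $T$ together with all $\chi^\sigma$ for $\chi\in J$ and all $\sigma$. The logic $\QL(T)$ consists of those $\phi$ with $T\vdash\phi^\sigma$ for all $\sigma$. For a class $C$ of formulas, $\QL^C(T)$ is defined likewise using only \emph{$C$-translations}, those with all $P^\sigma\in C$.
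\end{definition}

The axioms of $\IKP$ are extensionality, empty set, pairing, union, infinity, set induction, $\Delta_0$-separation and $\Delta_0$-collection. The theory $\IKP^+$ adds \emph{bounded strong collection} and \emph{set-bounded subset collection}:
\begin{gather*}
\forall x\in a\,\exists y\,\theta\to\exists b\,(\forall x\in a\,\exists y\in b\,\theta\wedge\forall y\in b\,\exists x\in a\,\theta),\\
\exists c\,\forall u\,\bigl(\forall x\in a\,\exists y\in b\,\psi\to\exists d\in c\,(\forall x\in a\,\exists y\in d\,\psi\wedge\forall y\in d\,\exists x\in a\,\psi)\bigr).
\end{gather*}
Here $\theta(x,y)$ and $\psi(x,y,u)$ are $\Delta_0$-formulas, possibly with parameters, and $\psi$ implies $u\in t$ for one of its variables $t$. Markov's principle $\MP$ says that a function $\omega\to2$ which is not constantly $0$ takes the value $1$. The axiom $\AC$ says that every set of pairwise disjoint inhabited sets has a choice set. We put $T^*=\IKP^++\MP+\AC$.

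Our metatheory is $\ZFC$. By $\ZFC^-$ we mean $\ZFC$ without power set, formulated with collection and the well-ordering principle. Officially, $\Sigma_n$- and $\Pi_n$-formulas are prenex with a $\Delta_0$-matrix. When we exhibit such a formula only up to equivalence in $\ZFC^-$, it is always the prenex form that is used in translations.

\section{Kripke Models with Classical Domains}
\label{sec:models}

\subsection{Basic Properties}

Let $(\M_v)_{v\in K}$ be transitive set models of $\ZFC^-$ with $\M_v\subseteq\M_w$ for $v\leq w$. We write $K(\M)$ for the Kripke model with these domains in which $\in$ and $=$ have their true meaning, and call it a \emph{model with classical domains}. For domains satisfying $\ZF$, Lemmas~\ref{lem:eval}(i) and~\ref{lem:sound} are in \cite{Iem,IP}.

\begin{lemma}\label{lem:eval}
For formulas with parameters from $\M_v$:
\begin{enumerate}
\item a $\Delta_0$-formula is forced at $v$ if and only if it is true;
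\item a $\Pi_2$-formula is forced at $v$ if and only if it holds in $\M_w$ for all $w\geq v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows by induction on formulas, for all nodes at once: truth does not depend on the node, and by transitivity a bounded quantifier ranges over the same sets at every node. For (ii), $v\Vdash\forall\bar y\,\exists\bar z\,\theta$ means that for all $w\geq v$ and $\bar y\in\M_w$ there are $\bar z\in\M_w$ with $w\Vdash\theta$. Now apply (i).
\end{proof}

\begin{lemma}\label{lem:sound}
If $K$ validates $J$, then $K(\M)$ forces $T^*(J)$.
\end{lemma}
\begin{proof}
Any translation $\sigma$ turns $K(\M)$ into a first-order Kripke model on $K$, in which $v$ forces $P(\bar a)$ if and only if $v\Vdash P^\sigma(\bar a)$. Hence $\chi^\sigma$ is forced for all $\chi\in J$. For the axioms of $T^*$, fix a node $v$ and parameters in $\M_v$; we use Lemma~\ref{lem:eval} throughout.

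Extensionality holds by transitivity, and $\MP$ is the universal closure of a true $\Delta_0$-formula. For empty set, pairing, union, infinity, $\Delta_0$-separation and $\AC$, the model $\M_v$ supplies a witness. The property required of this witness is $\Delta_0$ or $\Pi_1$ and is true in $V$, so it is forced. If $v\Vdash\forall x\in a\,\exists y\,\theta$, then $\M_v$ satisfies this formula. Collection and separation in $\M_v$ give a set $b$ as in bounded strong collection, and the property required of $b$ is again $\Delta_0$. This also covers $\Delta_0$-collection.

For set-bounded subset collection, let $s\in\M_v$ be a transitive set having $a$, $b$ and the parameters as elements. Put $d_u=\{y\in b\mid\exists x\in a\,\psi(x,y,u)\}$ and $c=\{d_u\mid u\in s\}\in\M_v$. Suppose that $u$ is any set with $\forall x\in a\,\exists y\in b\,\psi$. If $a=\emptyset$, then $d=\emptyset\in c$ works. Otherwise set-boundedness gives $u\in s$, and $d=d_u$ works. So the $\Pi_1$-property required of $c$ is true, and hence forced.

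Finally, suppose that $v\Vdash\forall a\,(\forall x\in a\,\phi(x)\to\phi(a))$, and let $w\geq v$ and $a\in\M_w$. If $w\Vdash\phi(x)$ for all $x\in a$, then $w\Vdash\forall x\in a\,\phi(x)$ by persistence, and so $w\Vdash\phi(a)$. By $\in$-induction, $w\Vdash\phi(a)$ for all $a\in\M_w$. Thus set induction is forced.
\end{proof}

The next lemma reduces our task to a problem of classical definability in the individual domains.

\begin{lemma}\label{lem:mimic}
Let $\A$ be a Kripke model on $K$ and $\sigma$ a $\Pi_2$-translation. Suppose that $g_v\colon\M_v\to D_v$ are surjections with $g_v\subseteq g_w$ for $v\leq w$, and that
\[
 \M_v\models P^\sigma(\bar a)\iff\seq{P,g_v(\bar a)}\in\Delta_v \tag{$\dagger$}
\]
for all $v$, $P$ and $\bar a\in\M_v$. Then for every formula $\phi$,
\[
 K(\M),v\Vdash\phi^\sigma(\bar a)\iff\A,v\Vdash\phi(g_v(\bar a)).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:eval}(ii) and $(\dagger)$, $v\Vdash P^\sigma(\bar a)$ if and only if $\seq{P,g_v(\bar a)}\in\Delta_w$ for all $w\geq v$. As $\Delta_w$ increases with $w$, this says that $\seq{P,g_v(\bar a)}\in\Delta_v$. The rest is an induction on $\phi$. The clauses for $\to$ and $\forall$ use that $g_w$ extends $g_v$, and those for the quantifiers use surjectivity.
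\end{proof}

\subsection{Heights and the Constructible Universe}

Call an ordinal $\alpha$ \emph{good} if $\LL_\alpha\models\ZFC^-$, and let $F\colon\Ord\to\LL$ enumerate $\LL$ along its canonical well-ordering. The following is standard; see \cite[Chapter~II]{Dev}.

\begin{fact}\label{fact:L}
Every regular uncountable cardinal is good. Goodness and the graph of $F$ have $\Sigma_1$-definitions that are absolute for transitive models of $\ZFC^-$, and such models are closed under $F$.
\end{fact}

\begin{lemma}\label{lem:height}
There is a $\Sigma_2$-formula $\delta(x)$ with the following property. For every $A\in\LL$ there is a good ordinal $\gamma(A)$ such that, in every transitive model of $\ZFC^-$ of height $\gamma(A)$, the set $A$ exists and is the only solution of $\delta$.
\end{lemma}
\begin{proof}
Let $E(\xi)$ say that $\xi$ is an ordinal and there is a strictly increasing map from $\xi+1$ into the good ordinals. This is $\Sigma_1$, so the formula
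\[
 \delta(x)\;:\equiv\;\exists\xi\,\bigl(E(\xi)\wedge\neg E(\xi+1)\wedge x=F(\xi)\bigr)
\]
is $\Sigma_2$. Let $\seq{\alpha_\xi\mid\xi\in\Ord}$ enumerate the good ordinals in increasing order. If $A=F(\eta)$, put $\gamma(A)=\alpha_{\eta+1}$. In a transitive model of $\ZFC^-$ of this height, the good ordinals form the set $\{\alpha_\xi\mid\xi\leq\eta\}$, of order type $\eta+1$. So $E(\xi)$ holds there exactly for $\xi\leq\eta$, and $\delta$ defines $F(\eta)$.
\end{proof}

\section{The First-Order Logic of IKP}
\label{sec:logic}

\subsection{Trees}

For a function $h$, let $h[x,d]$ be $h(x)$ if $x\in\dom(h)$, and $d$ otherwise. Define the translation $\tau$ by
\[
 P^\tau(\bar x)\;:\equiv\;\forall h,d,\Delta\,\bigl(\delta(\seq{h,d,\Delta})\to\seq{P,h[x_1,d],\dots,h[x_n,d]}\in\Delta\bigr).
\]
The antecedent is $\Sigma_2$ and the consequent is $\Delta_0$, so $\tau$ is a $\Pi_2$-translation.

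\begin{theorem}\label{thm:trees}
Assume $V=\LL$. If $J$ is tree-complete and $\phi\notin J$, then $T^*(J)\nvdash\phi^\tau$.
\end{theorem}
\begin{proof}
Let $\A$ be a model refuting $\phi$ on a tree $K$ that validates $J$. By recursion on $K$ we define domains $\M_v$ and surjections $g_v\colon\M_v\to D_v$ that increase with $v$.

The predecessors of $v$ form a chain, so $\bigcup_{u<v}g_u$ is a function into $D_v$. By adding new arguments, extend it to a function $h_v$ onto $D_v$. Pick $d_v\in D_v$, and put
\[
 A_v=\seq{h_v,d_v,\Delta_v},\qquad \M_v=\LL_{\gamma(A_v)},\qquad g_v(x)=h_v[x,d_v]\quad(x\in\M_v).
\]
Since $\M_v$ is transitive and contains $A_v$, we have $\M_u\subseteq\dom(h_v)\subseteq\M_v$ and $g_u\subseteq h_v\subseteq g_v$ for all $u<v$. In particular, $g_v$ is onto $D_v$.

As $\delta$ defines $A_v$ in $\M_v$, the translation $\tau$ satisfies $(\dagger)$. So $K(\M)$ refutes $\phi^\tau$ by Lemma~\ref{lem:mimic}, and it forces $T^*(J)$ by Lemma~\ref{lem:sound}.
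\end{proof}

\begin{corollary}\label{cor:iqc}
If $T\subseteq\IKP^++\MP+\AC$, then $T\vdash\phi^\tau$ if and only if $\IQC\vdash\phi$. In particular, $\QL(\IKP)=\IQC$.
\end{corollary}
\begin{proof}
From right to left this is clear. The converse follows from the case $T=T^*$. That case is an arithmetical statement, and it holds in $\LL$ by Theorem~\ref{thm:trees}. Hence it is true.
\end{proof}

\subsection{Arbitrary Frames}

If $K$ is not a tree, the maps $g_u$ for $u<v$ need not be compatible. We therefore give all domains the same height and use a single map $g$. Each individual and each atomic sentence will be represented by a generic set. One button per individual and per atomic sentence is also used in the treatment of relative translations in \cite{IP}. Here the witnesses themselves serve as the individuals, which makes relativisation unnecessary.

We use the basic theory of set forcing \cite{Kun}, including the product lemma and the fact that a set-generic extension of a transitive model of $\ZFC^-$ is a model of $\ZFC^-$ of the same height. As usual, reasoning in $V[G]$ abbreviates reasoning with the forcing relation. In the terminology of Hamkins \cite{Ham}, a set $x\subseteq\kappa$ is a \emph{fresh} subset of $\kappa$ if $x\notin V$ but $x\cap\beta\in V$ for all $\beta<\kappa$. Clearly, $x$ is fresh for at most one $\kappa$. The argument for the next lemma is standard.

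\begin{lemma}\label{lem:fresh}
Let $I$ be a set and $\lambda$ an infinite cardinal. There are distinct regular cardinals $\kappa_i$, $i\in I$, such that for every $S\subseteq I$ the full support product $\PP_S=\prod_{i\in S}2^{<\kappa_i}$ adds no subset of $\lambda$, and a $\PP_S$-generic extension contains a fresh subset of $\kappa_i$ if and only if $i\in S$.
\end{lemma}
\begin{proof}
Well-order $I$, and choose each regular $\kappa_i$ larger than $\lambda$ and than the size of $\prod_{j<i}2^{<\kappa_j}$. Descending $\lambda$-sequences in $\PP_S$ have lower bounds, so no subset of $\lambda$ is added. If $i\in S$, the Cohen subset of $\kappa_i$ added at coordinate $i$ is fresh.

Let $i\notin S$. The coordinates above $i$ form a forcing in which descending $\kappa_i$-sequences have lower bounds. They give an extension $W$ with no new subsets of $\kappa_i$, in which $\kappa_i$ is still regular. The whole extension is $W[H]$, where $H$ is generic for the coordinates below $i$, a forcing of size less than $\kappa_i$.

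Suppose that $x=\dot x^H\subseteq\kappa_i$ has all its proper initial segments in $V$. In $W$, choose for each condition $p$, if possible, some $\xi_p<\kappa_i$ such that $p$ does not decide $\xi_p\in\dot x$. By regularity, all $\xi_p$ lie below some $\beta<\kappa_i$. As $x\cap\beta\in W$, some $p\in H$ decides $\dot x\cap\beta$. For this $p$ there can be no $\xi_p$, so $p$ decides all of $\dot x\cap\kappa_i$. Hence $x\in W$, and therefore $x\in V$.
\end{proof}

\begin{construction}\label{con}
Assume $V=\LL$. Let $\A$ be a Kripke model on $K$ whose domains have a common element $d_0$, and in which no individual is an atomic sentence. Put
\[
 S_v=D_v\cup\Delta_v,\qquad I=\bigcup_{v\in K}S_v,\qquad U=\bigcup_{v\in K}D_v,\qquad\lambda=|K|+\aleph_0.
\]
Take the cardinals $\kappa_i$ from Lemma~\ref{lem:fresh}, and form in $V$ the set
\[
 A=\bigl\langle d_0,\;U,\;\seq{\kappa_i,\mathcal P(\kappa_i)}_{i\in I},\;\seq{\PP_{S_v}}_{v\in K}\bigr\rangle .
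\]
Let $G$ be $\PP_I$-generic over $V$, and define
\[
 G_v=\{p{\restriction}S_v\mid p\in G\},\qquad \M_v=\LL_{\gamma(A)}[G_v].
\]
The forcing $\PP_{S_v}$ belongs to $\LL_{\gamma(A)}$, and hence so does $S_v$. Thus $\M_v$ is a transitive model of $\ZFC^-$ of height $\gamma(A)$, and $\delta$ defines $A$ in it. If $v\leq w$, then $G_v=\{p{\restriction}S_v\mid p\in G_w\}\in\M_w$, so $\M_v\subseteq\M_w$.

For $i\in I$, say that $x$ \emph{represents} $i$ if $x$ is a fresh subset of $\kappa_i$. Let $g(x)=d$ if $x$ represents some $d\in U$, and $g(x)=d_0$ otherwise. Since $A$ lists the ground model's subsets of each $\kappa_i$, both ``$x$ represents $i$'' and ``$g(x)=d$'' are expressed by fixed $\Delta_0$-formulas with parameter $A$. Using these formulas, with $A$ now a variable, define
\[
 P^\rho(\bar x)\;:\equiv\;\forall A\,\bigl(\delta(A)\to\exists y\ \text{``$y$ represents $\seq{P,g(x_1),\dots,g(x_n)}$''}\bigr).
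\]
Then $\rho$ is a $\Pi_2$-translation that does not depend on $\A$.
\end{construction}

\begin{theorem}\label{thm:main}
Let $T\subseteq\IKP^++\MP+\AC$. Let $N$ be a transitive model of $\ZFC+V=\LL$, either a set or $\LL$ itself, and let $J\in N$ be an intermediate first-order logic that is Kripke-complete in $N$. Then $T(J)\vdash\phi^\rho$ if and only if $\phi\in J$. Consequently,
\[
 \QL(T(J))=\QL^{\Sigma_3}(T(J))=\QL^{\Pi_2}(T(J))=J.
\]
\end{theorem}
\begin{proof}
By definition, $J\subseteq\QL(T(J))\subseteq\QL^{\Sigma_3}(T(J))\subseteq\QL^{\Pi_2}(T(J))$. It remains to show that $\phi\notin J$ implies $T^*(J)\nvdash\phi^\rho$. This statement is arithmetical in $J$, so we may argue in $N$, and thus assume $V=\LL$. For the same reason it suffices to prove it in a generic extension.

Let $\A,r\nVdash\phi$, where the frame $K$ of $\A$ validates $J$. Rename the individuals so that none is an atomic sentence, and pick $d_0\in D_r$. At every node $v\ngeq r$, replace $D_v$ by $\{d_0\}$ and $\Delta_v$ by $\emptyset$. This changes neither the frame nor the formulas forced at $r$. Now apply Construction~\ref{con} and work in $V[G]$.

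The model $\M_v$ contains $G_v$ and is included in $V[G_v]$. By Lemma~\ref{lem:fresh}, it contains a representative of $i$ if and only if $i\in S_v$. Applied to individuals, this shows that $g_v=g{\restriction}\M_v$ maps $\M_v$ onto $D_v$. Applied to atomic sentences, it shows that $\rho$ satisfies $(\dagger)$. By Lemma~\ref{lem:mimic}, $K(\M),r\nVdash\phi^\rho$.

By Lemma~\ref{lem:sound}, it only remains to check that $K$ still validates $J$ in $V[G]$. Suppose that some model on $K$ refutes some $\chi\in J$. Regard this model as a classical structure with one sort for nodes and one for individuals, in which the forcing of each formula is first-order definable. An elementary substructure of size at most $\lambda$ that contains all nodes is again a model on $K$ refuting $\chi$. After renaming its individuals as ordinals below $\lambda$, it is coded by a subset of $\lambda$. So it belongs to $V$, where $K$ validates $J$. This is a contradiction.
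\end{proof}

\begin{corollary}
The equation $(*)$ holds for all $T$ and $J$ as in the Introduction.
\end{corollary}
\begin{proof}
Let $N$ be the least transitive model of $\ZFC+V=\LL$. A logic in $N$ that is $\ZFC$-provably Kripke-complete is Kripke-complete in $N$.
\end{proof}

\section{Conclusions and Open Questions}
\label{sec:end}

The first-order logic of $\IKP$ can be determined with levels of $\LL$ alone. Such domains are linearly ordered by inclusion, and this is why Theorem~\ref{thm:trees} does not extend to all frames by the same construction. Consider the diamond $r<u,u'<t$ and the sentence
\[
 (\exists x\,\neg Px\to\exists x\,\neg Qx)\vee(\exists x\,\neg Qx\to\exists x\,\neg Px).
\]
Let $X$ and $Y$ be the sets of individuals of which $t$ does not force $P$ and $Q$, respectively. The sentence fails at $r$ exactly if one domain meets $X$ but not $Y$, and another meets $Y$ but not $X$. This can be arranged on the diamond, but not with linearly ordered domains. The generic sets of Construction~\ref{con} supply the incomparable domains that are needed.

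Our proof uses constructibility to make the parameter $A$ definable, and the formula $\delta$ is responsible for the complexity of the translations. This leaves two questions.

\begin{question}
Does Theorem~\ref{thm:main} hold for every logic that is Kripke-complete in $V$?
\end{question}

\begin{question}
Is $\QL^{\Sigma_1}(\IKP)=\IQC$?
\end{question}

\end{document}
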